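\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\def\RM{\mathbb{R}}
\def\ZM{\mathbb{Z}}
\def\CM{\mathbb{C}}
\def\HM{\mathbb{H}}
\def\E{\mathrm{E}}
\def\H{\mathrm{H}}
\def\Q{\mathrm{Q}}
\def\P{\mathrm{P}}
\def\T{\mathrm{T}}
\def\S{\mathrm{S}}
\def\bb{\mathrm{b}}
\def\OO{\mathcal{O}}
\def\RR{\mathcal{R}}
\def\SO{\mathrm{SO}}
\def\SU{\mathrm{SU}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\def\Sym{\mathrm{Sym}}
\def\End{\mathrm{End}}
\def\Gr{\mathrm{Gr}}
\def\ch{\mathrm{ch}}
\def\Td{\mathrm{Td}}
\def\vol{\mathrm{vol}}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\theoremstyle{definition}
\newtheorem{ere}[epr]{Remark}

\title[Complex and almost complex structures]{Complex and almost complex structures on quaternionic manifolds and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

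\begin{document}

\begin{abstract}
We show that $\Gr_2(\CM^{n+2})$ is the only weakly complex compact quaternionic manifold of dimension $4n\ge 8$ with K\"ahler twistor space. No quaternion-K\"ahler metric is assumed to exist. We also show that compact quaternion-K\"ahler manifolds of negative scalar curvature and dimension at least $12$ carry no compatible almost complex structure. Finally, a simply connected inner symmetric space of compact type is weakly complex exactly when its product with some compact Lie group is a complex manifold.
\end{abstract}

\maketitle

\section{Introduction}

By classical work of F.~Hirzebruch, J.~Milnor and W.S.~Massey, the spaces $\HM\P^n$ are not almost complex. P.~Gauduchon, A.~Moroianu and U.~Semmelmann \cite{gms} extended this to all compact quaternion-K\"ahler manifolds of positive scalar curvature and dimension $4n\ge8$, apart from $\Gr_2(\CM^{n+2})$. They proved that these manifolds are not even {\em weakly complex}: their tangent bundle has no complex structure, whatever trivial bundle is added to it. According to the recent solution of the LeBrun--Salamon conjecture \cite{oai}, \cite{hlw}, the manifolds in question are the symmetric Wolf spaces. Both results make essential use of the holomorphic contact structure which the metric induces on the twistor space.

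The twistor space is defined in a wider setting. A {\em quaternionic structure} on a manifold $M^{4n}$, $n\ge 2$, is a sub-bundle $\Q\subset\End(\T M)$ which is locally spanned by three anticommuting almost complex structures $I_1$, $I_2$, $I_3=I_1I_2$ and is parallel for some torsion-free connection. This connection need not preserve a metric. The complex structures contained in $\Q$ form a $2$-sphere bundle $\pi:Z\to M$, whose total space, the {\em twistor space}, is a complex manifold \cite{s86}. Sections of $\pi$ are the {\em compatible} almost complex structures. All manifolds below are connected.

A quaternion-K\"ahler metric of positive scalar curvature makes $Z$ a K\"ahler manifold \cite{s82}. In dimension four the converse holds: N.~Hitchin \cite{h81} showed that $\S^4$ and $\CM\P^2$ are the only compact half conformally flat manifolds with K\"ahler twistor space. As far as we know, the converse is open in general dimension, and the solution of the LeBrun--Salamon conjecture does not apply to it, since $Z$ comes with no contact structure. Our main result is that the theorem of \cite{gms} holds without one.

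\begin{ath}\label{main}
Let $M^{4n}$, $n\ge2$, be a compact quaternionic manifold whose twistor space admits a K\"ahler metric. The following are equivalent:
\begin{enumerate}
\item[(i)] $M$ is weakly complex;
\item[(ii)] $\bb_2(M)\neq0$;
\item[(iii)] $M$ is isomorphic to $\Gr_2(\CM^{n+2})$ as a quaternionic manifold.
\end{enumerate}
\end{ath}

In the quaternion-K\"ahler case, the equivalence of (ii) and (iii) is due to C.~LeBrun and S.~Salamon \cite{ls94}. Like them, we use a theorem of J.~Wi\'sniewski \cite{w91} for this part.

Compatible almost complex structures were excluded on compact quaternion-K\"ahler manifolds of positive scalar curvature by D.~Alekseevsky, S.~Marchiafava and M.~Pontecorvo \cite{amp}. We extend their theorem in two directions.

\begin{ath}\label{t1}
A compact quaternionic manifold $M^{4n}$ has no compatible almost complex structure in either of the following cases:
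\begin{enumerate}
\item[(i)] $n\ge2$ and the twistor space admits a K\"ahler metric;
\item[(ii)] $n\ge3$ and $M$ is quaternion-K\"ahler of negative scalar curvature.
\end{enumerate}
\end{ath}

A compact quaternion-K\"ahler manifold of dimension at least $12$ with a compatible almost complex structure is therefore Ricci-flat.

We turn to symmetric spaces. It was shown in \cite{gms}, with one remaining case settled in \cite{ms14}, that a simply connected inner symmetric space of compact type is weakly complex if and only if it is a product of even-dimensional spheres and Hermitian symmetric spaces. This topological condition has an integrable counterpart.

\begin{ath}\label{t2}
A simply connected inner symmetric space $M$ of compact type is weakly complex if and only if $M\times G$ admits an integrable complex structure for some simply connected compact Lie group $G$. Moreover, $\S^{2n}\times\Spin(2m)$ admits such a structure for every $n\ge 1$ and every even $m>n$.
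\end{ath}

M.~Gao, Z.~Tang and W.~Yan \cite{gty} recently obtained complex structures on $\S^4\times G$ for all even-dimensional compact Lie groups $G$, by a method based on degenerating families of tori. Our construction covers spheres of all even dimensions but fewer groups. It belongs to the older tradition of Calabi--Eckmann \cite{ce53} and Brieskorn--Van de Ven \cite{bv68}, who start from torus bundles or links of singularities.

The proof of Theorem \ref{main} follows the parity argument of \cite{gms}. The index values used there come from \cite{ls94} and depend on the contact structure. Our substitute is Proposition \ref{squeeze}: a smooth isomorphism of bundles gives two holomorphic expressions for one Euler characteristic, and vanishing theorems force them to have opposite signs. Theorem \ref{t1} follows from a Hodge index inequality. In case (ii), the analytic input is a special case of the vanishing theorems of U.~Semmelmann and G.~Weingart \cite{sw02}, of which we include a proof.

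These results fall short of the problems which motivate them. We do not prove that the manifolds of Theorem \ref{main} are Wolf spaces, and Theorem \ref{t1} leaves open the negative case in dimension $8$, cf. Remarks \ref{r1} and \ref{r2}. Theorem \ref{t2} settles only a family of cases of S.-T.~Yau's question whether every closed almost complex manifold of dimension at least $6$ is complex.

\section{Proof of Theorem \ref{main}}\label{smain}

We use the following facts from \cite{s86}. The twistor space $Z$ has complex dimension $2n+1$. The fibres of $\pi$, called {\em twistor lines}, are rational curves with normal bundle $\OO(1)^{\oplus 2n}$. The map $\sigma:I\mapsto -I$ is an antiholomorphic involution of $Z$ without fixed points. As a smooth complex vector bundle, $\T Z=V\oplus D$, where $V$ is the tangent bundle along the fibres and $D$ is $\pi^*\T M$ with its tautological complex structure.

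Choose any metric $g$ on $M$ for which the elements of $\Q$ are skew-symmetric, and put $\omega_a=g(I_a\cdot,\cdot)$. At the point $I_1\in Z$, the space $V$ is spanned by $I_2$ and $I_3$, and $\omega_2\otimes I_2+\omega_3\otimes I_3$ is a non-degenerate complex bilinear form on $D$ with values in $V$. It does not depend on the choice of $I_2$. We thus have smooth isomorphisms
\begin{equation}\label{iso}
D\simeq D^*\otimes V,\qquad \pi^*\T M^\CM\simeq D\oplus D^*.
\end{equation}
In particular, the real class $\ell=c_1(V)$ satisfies $c_1(Z)=(n+1)\ell$. Since $\pi^*\Q\simeq\RM\oplus V$, we also have $\ell^2=\pi^*u$, where $u=p_1(\Q)$. The Leray--Hirsch theorem gives
\begin{equation}\label{lh}
H^k(Z,\RM)=\pi^*H^k(M,\RM)\ \oplus\ \ell\cdot\pi^*H^{k-2}(M,\RM).
\end{equation}
As $\sigma^*\ell=-\ell$, the two summands are the eigenspaces of $\sigma^*$ for the eigenvalues $1$ and $-1$.

Assume from now on that $Z$ is K\"ahler. The first assertion of the next lemma is proved as in \cite{h81}.

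\begin{elem}\label{fano}
The bundle $V$ underlies an ample holomorphic line bundle $L$, and $K_Z\simeq L^{-n-1}$. Moreover, $h^{p,q}(Z)=0$ for $p\ne q$.
\end{elem}

\begin{proof}
If $\omega$ is a K\"ahler form, so is $\omega-\sigma^*\omega$. Its class is anti-invariant under $\sigma^*$, hence a multiple of $\ell$ by \eqref{lh}. Integration over a twistor line shows that the multiple is positive. Thus $\ell$ is a K\"ahler class and $Z$ is Fano. It follows that $\mathrm{Pic}(Z)=H^2(Z,\ZM)$ and that this group is torsion-free, which gives the first assertion.

Let $P^k$, $k\le 2n+1$, be the space of primitive classes of degree $k$ with respect to $\ell$. It is preserved by $\sigma^*$. An anti-invariant element of $P^k$ is divisible by $\ell$ because of \eqref{lh}, so it vanishes by the Lefschetz decomposition. Hence $\sigma^*$ is the identity on $P^k\otimes\CM$. Since $\sigma$ is antiholomorphic, $\sigma^*$ also maps $P^{p,q}$ to $P^{q,p}$. Therefore $P^{p,q}=0$ for $p\neq q$, and the second assertion follows.
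\end{proof}

We write $F(k)=F\otimes L^k$, and denote by $\T$ and $\Omega^1$ the holomorphic tangent and cotangent bundles of $Z$. For a smooth complex vector bundle $F$ over $Z$, set $\chi(F)=\ch(F)\Td(Z)[Z]$. This is an integer by the Atiyah--Singer theorem, and it is the holomorphic Euler characteristic if $F$ is holomorphic. Lemma \ref{fano} and the Kodaira vanishing theorem give
\begin{equation}\label{chi}
\chi(\Omega^1)=-\bb_2(Z)=-1-\bb_2(M),\qquad \chi(L^{-k})=0\quad\hbox{for } 1\le k\le n.
\end{equation}

\begin{epr}\label{squeeze}
We have $\chi(D(-1))=-1-\bb_2(M)$. For $2\le k\le n$, we have $\chi(D(-k))=0$ and $H^1(Z,\T(-k))=0$.
\end{epr}

\begin{proof}
By \eqref{iso}, the following equalities hold in the topological $K$-theory of $Z$:
$$
\T(-k)-L^{1-k}=D(-k)=D^*(1-k)=\Omega^1(1-k)-L^{-k}.
$$
For $k=1$, the first claim then follows from \eqref{chi}. For $2\le k\le n$, we obtain
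\begin{equation}\label{two}
\chi(\T(-k))=\chi(D(-k))=\chi(\Omega^1(1-k)).
\end{equation}

Let $2\le j\le n$. The restriction of $\T(-j)$ to a twistor line is an extension of $\OO(1-2j)^{\oplus 2n}$ by $\OO(2-2j)$, so it has no non-zero section. The twistor lines cover $Z$, hence $H^0(Z,\T(-j))=0$. Furthermore $\T(-j)\simeq\Omega^{2n}(n+1-j)$ with $n+1-j>0$, and the Akizuki--Nakano theorem gives $H^q(Z,\T(-j))=0$ for $q\ge2$. Consequently
\begin{equation}\label{neg}
\chi(\T(-j))=-h^1(Z,\T(-j))\le0\qquad\hbox{for } 2\le j\le n.
\end{equation}

Since $Z$ has odd dimension, Serre duality gives
$$
\chi(\Omega^1(1-k))=-\chi(\T(k-n-2)).
$$
Apply \eqref{neg} with $j=k$ and with $j=n+2-k$. The left-hand side of \eqref{two} is then non-positive and the right-hand side is non-negative. Both vanish, and so does $h^1(Z,\T(-k))$.
\end{proof}

\subsection{The implication (i) $\Rightarrow$ (ii)}
For a complex vector bundle $\xi$ over $M$, define the integer $\iota(\xi)=\chi(\pi^*\xi\otimes L^{-1})$. We have
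$$
\Td(Z)=e^{(n+1)\ell/2}\,\frac{\ell/2}{\sinh(\ell/2)}\ \pi^*\hat{\mathrm{A}}(\T M),
$$
and integration along the fibres gives $\pi_*\ell^{2k}=0$ and $\pi_*\ell^{2k+1}=2u^k$. Thus $\iota(\xi)$ is the integral over $M$ of the product of $\ch(\xi)$ with a fixed class, all of whose components have degree divisible by $4$. As $\dim M=4n$, this implies $\iota(\xi)=\iota(\xi^*)$.

By \eqref{chi}, $\iota$ vanishes on trivial bundles. By \eqref{iso} and Proposition \ref{squeeze}, which applies to $k=2$ since $n\ge2$,
$$
\iota(\T M^\CM)=\chi(D(-1))+\chi(D(-2))=-1-\bb_2(M).
$$
If $\T M\oplus\RM^r$ underlies a complex bundle $\theta$, its complexification is $\theta\oplus\theta^*$. Then $-1-\bb_2(M)=2\,\iota(\theta)$, so $\bb_2(M)$ is odd.

\subsection{The implication (ii) $\Rightarrow$ (iii)}
Wi\'sniewski's theorem \cite{w91} states that a Fano manifold of dimension $2n+1\ge5$ with $\bb_2\ge2$, whose canonical class is divisible by $n+1$, is one of the following:
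\begin{enumerate}
\item[(a)] the product of $\CM\P^n$ with a smooth quadric of dimension $n+1$;
\item[(b)] the blow-up of $\CM\P^{2n+1}$ along a linear $\CM\P^{n-1}$;
\item[(c)] the flag manifold of incident points and hyperplanes in $\CM\P^{n+1}$.
\end{enumerate}
In each case $\bb_2=2$. The two boundary rays of the nef cone define contractions, whose images have dimensions $(n,n+1)$, $(2n+1,n+1)$ and $(n+1,n+1)$ respectively. Each of these dimensions is the largest exponent for which the corresponding power of a generator of the ray is non-zero.

If $\bb_2(M)\ne0$, then $Z$ belongs to this list. The involution $-\sigma^*$ of $H^2(Z,\RM)$ preserves the nef cone, and by \eqref{lh} it is not the identity. It therefore exchanges the two boundary rays. Since $\sigma^*$ is a ring automorphism, the two dimensions coincide, and we are in case (c).

Now $\sigma$ exchanges the two projections of the flag manifold. It is thus induced by an antiholomorphic isomorphism from $\CM\P^{n+1}$ to its dual, that is, by a non-degenerate sesquilinear form $h$ on $\CM^{n+2}$. Because $\sigma$ is an involution preserving incidence, $h$-orthogonality is a symmetric relation, so $h$ can be rescaled to be Hermitian. We may then view $Z$ as the set of pairs $(p,p')$ of orthogonal lines in $\CM^{n+2}$, with $\sigma(p,p')=(p',p)$. As $\sigma$ has no fixed point, $h$ is definite. The map $\pi_0(p,p')=p\oplus p'$ is the standard twistor fibration of $\Gr_2(\CM^{n+2})$.

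Let $C$ be a fibre of $\pi$. It is $\sigma$-invariant and has degree $2$ with respect to $L=\OO(1,1)$, so it has bidegree $(1,1)$. Its first projection is therefore the projective line of a plane $P\subset\CM^{n+2}$. If $(p,p')\in C$, then also $(p',p)\in C$, whence $p\oplus p'=P$. Thus $C=\pi_0^{-1}(P)$, and $\pi$ and $\pi_0$ have the same fibres. This identifies $M$ with $\Gr_2(\CM^{n+2})$. The quaternionic structures agree, since in both cases $\Q$ is spanned by the complex structures of the normal spaces along the fibre.

Finally, (iii) implies (i) because $\Gr_2(\CM^{n+2})$ is a complex manifold. Theorem \ref{main} is proved.

\begin{ere}\label{r1}
To apply the classification of contact Fano manifolds, one would need a non-zero section of $\Omega^1(1)$. The identity in $K$-theory used above gives $\chi(\Omega^1(1))=1+\chi(\T)-\chi(L)$. However, the Akizuki--Nakano theorem controls only the top cohomology group of $\Omega^1(1)$, and our argument stops here.
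\end{ere}

\section{Proof of Theorem \ref{t1}}\label{st1}

A compatible almost complex structure splits $\Q$ into a trivial line bundle and an oriented plane bundle. The Euler class $x$ of the latter satisfies $x^2=p_1(\Q)=u$. Theorem \ref{t1} is therefore a consequence of the following statement.

\begin{epr}\label{hodge}
In both cases of Theorem \ref{t1}, we have $u^n[M]>0$ and $x^2u^{n-1}[M]\le0$ for every $x\in H^2(M,\RM)$.
\end{epr}

\subsection{Case (i)}
By Lemma \ref{fano}, $\ell$ is a K\"ahler class, so $2u^n[M]=\ell^{2n+1}[Z]>0$. The class $\pi^*x$ has type $(1,1)$. It is primitive, since $\pi^*x\cdot\ell^{2n}=\pi^*(xu^n)=0$. The Hodge--Riemann relations then give $2x^2u^{n-1}[M]=(\pi^*x)^2\ell^{2n-1}[Z]\le0$.

\subsection{Case (ii)}
Let $g$ be the quaternion-K\"ahler metric, and write its scalar curvature as $16n(n+2)\nu$, with $\nu<0$. We identify $2$-forms with skew-symmetric endomorphisms by
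$$(X\wedge Y)(U)=g(X,U)Y-g(Y,U)X,$$
so that $\omega_a$ corresponds to $I_a$ and $|\omega_a|^2=2n$. There is a parallel decomposition
$$\Lambda^2M=\Q\oplus A\oplus N,$$
whose summands have complexifications $\Sym^2\H$, $\Sym^2\E$ and $\Sym^2\H\otimes\Lambda^2_0\E$. Here $\H$ and $\E$ are the local bundles associated with the standard representations of $\Sp(1)$ and $\Sp(n)$.

Define the curvature operator by $R_{X,Y}=\nabla^2_{X,Y}-\nabla^2_{Y,X}=-\RR(X\wedge Y)$. Alekseevsky's decomposition of the curvature (cf. \cite{s82}) states that
\begin{equation}\label{curv}
\RR|_\Q=4n\nu,\qquad \RR|_A=4\nu+W,\qquad \RR|_N=0,
\end{equation}
where $W$ is a section of $\Sym^4\E$.

\begin{elem}[cf. \cite{sw02}]\label{harm}
If $n\ge3$, every harmonic $2$-form on $M$ is a section of $A$.
\end{elem}

\begin{proof}
Let $\rho$ denote the action of skew-symmetric endomorphisms on $2$-forms. The Bochner formula reads
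$$
\Delta=\nabla^*\nabla+q,\qquad q=-\sum_\alpha\rho(X_\alpha)\rho(\RR X_\alpha),
$$
where $(X_\alpha)$ is an orthonormal basis of $\Q\oplus A$. In particular, $\Delta$ preserves the three summands. It suffices to show that a harmonic section $\phi$ of $\Q$ or of $N$ vanishes.

Put $\rho_a=\rho(I_a)$. On $\Sym^k\H$ we have $-\sum_a\rho_a^2=k(k+2)$. The contribution of $\Q$ to $q$ is therefore $4n\nu\cdot\frac{8}{2n}=16\nu$, on both $\Q$ and $N$. The elements of $A$ act trivially on $\Q$. Their Casimir operator equals $\frac{2n+1}{2}$ on $\T M$, and hence $2n$ on $N$. Finally, $W$ does not contribute on $N$, because $\Sym^4\E$ does not occur in $\End(\Lambda^2_0\E)$. Thus
\begin{equation}\label{q}
q|_\Q=16\nu,\qquad q|_N=(16+8n)\nu.
\end{equation}

Consider the parallel symmetric endomorphism $B=-\sum_aI_a\otimes\rho_a$ of $\T M\otimes(\Q\oplus N)$. Its eigenvalues on $\H\otimes\Sym^2\H=\Sym^3\H\oplus\H$ are $\frac12(15-3-8)=2$ and $\frac12(3-3-8)=-4$. Let $(e_i)$ be a local orthonormal frame. Integration by parts and \eqref{curv} give
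\begin{equation*}\begin{split}
\int_M\langle B\nabla\phi,\nabla\phi\rangle
&=-\frac12\sum_{a,i}\int_M\langle\rho_aR_{e_i,I_ae_i}\phi,\phi\rangle\\
&=4n\nu\sum_a\int_M\langle\rho_a^2\phi,\phi\rangle=-32n\nu\,\|\phi\|^2.
\end{split}\end{equation*}
Since $B\le2$, we get $\|\nabla\phi\|^2\ge-16n\nu\|\phi\|^2$. By \eqref{q}, $q\ge(16+8n)\nu$ on $\Q\oplus N$, so
$$
0=\int_M\langle\Delta\phi,\phi\rangle\ge 8(2-n)\nu\,\|\phi\|^2.
$$
The constant is positive for $n\ge3$, hence $\phi=0$.
\end{proof}

By \eqref{curv}, the three independent entries of the curvature matrix of $\Q$ are $\pm4\nu\omega_a$. The class $u$ is thus represented by $\frac{4\nu^2}{\pi^2}\Phi$, where $\Phi=\omega_1^2+\omega_2^2+\omega_3^2$. For $I$ in a fibre of $\pi$, write $\omega_I=g(I\cdot,\cdot)$. The mean value of $\omega_I^{2k}$ over the fibre is $\frac1{2k+1}\Phi^k$. In particular $\Phi^n=(2n+1)!\,\vol$, and $u^n[M]>0$.

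Let $\phi$ be the harmonic representative of $x$. By Lemma \ref{harm}, it is a primitive real $(1,1)$-form with respect to every such $I$. Hence $\phi^2\wedge\omega_I^{2n-2}=-(2n-2)!\,|\phi|^2\vol$, and taking mean values yields
$$
\phi^2\wedge\Phi^{n-1}=-(2n-1)!\,|\phi|^2\vol.
$$
Integration over $M$ finishes the proof of Proposition \ref{hodge}, and with it that of Theorem \ref{t1}.

\begin{ere}\label{r2}
For $n=2$, the same estimate excludes harmonic sections of $\Q$, but the constant obtained for $N$ is zero. In dimension $8$, our proof therefore applies only to manifolds on which $N$ has no non-zero harmonic section.
\end{ere}

\section{Proof of Theorem \ref{t2}}\label{st2}

Call a closed manifold {\em admissible} if it is a smooth principal torus bundle over a projective manifold $B$ with $H^1(B,\OO)=H^2(B,\OO)=0$. The torus may be trivial. Products of admissible manifolds are admissible. So are the Hermitian symmetric spaces of compact type and, through the Hopf fibration, $\SU(2)$. The next lemma is the usual Calabi--Eckmann construction.

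\begin{elem}\label{ce}
An admissible manifold of even dimension has a complex structure.
\end{elem}

\begin{proof}
Let $X\to B$ be the given bundle. Its structure group has even dimension $2k$. As $H^2(B,\OO)=0$, every smooth complex line bundle on $B$ has a holomorphic structure. Hence $X$ is a reduction to the compact torus of a holomorphic principal $(\CM^*)^{2k}$-bundle $\hat X$. The group $(\CM^*)^{2k}$ is the direct product of its compact torus and the closed complex subgroup
$$
C=\{(e^{z_1},e^{iz_1},\ldots,e^{z_k},e^{iz_k})\ |\ z_1,\ldots,z_k\in\CM\}.
$$
Therefore $X$ is diffeomorphic to the complex manifold $\hat X/C$.
\end{proof}

\begin{epr}\label{swap}
The manifold $\S^{2n}\times\SO(2m)$ is admissible for all $m>n\ge1$.
\end{epr}

\begin{proof}
Consider the standard inclusions
$$H=\SO(2n)\subset K=\SO(2n+1)\subset G=\SO(2m).$$
Let $X=(G\times K)/H$, where $H$ acts diagonally on the right. The map $[g,k]\mapsto(kH,gk^{-1})$ is a diffeomorphism from $X$ to $\S^{2n}\times G$. On the other hand, $[g,k]\mapsto gH$ makes $X$ a principal $K$-bundle over $G/H$.

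Put $r=m-n$, and let $T^r\subset\SO(2r)$ be the standard maximal torus, which commutes with $H$ in $G$. The quotient $Y=G/(H\times T^r)$ is the projective manifold of isotropic flags $U_1\subset\cdots\subset U_r$ in $\CM^{2m}$, with $\dim U_j=j$. Let $F$ be the real vector bundle over $Y$ associated with the standard representation of $H$. Its complexification is isomorphic, as a bundle with a complex bilinear form, to the holomorphic orthogonal bundle $U_r^\perp/U_r$.

The torus $T^r$ acts on $X$ by right multiplication on $G$, and $X/T^r$ is the bundle of oriented orthonormal frames of $F\oplus\RM$. Let $T^n$ be a maximal torus of $K$. Then $T^r\times T^n$ acts freely on $X$, and the quotient $B$ is the bundle of complete isotropic flags in
$$(F\oplus\RM)\otimes\CM\simeq(U_r^\perp/U_r)\oplus\OO_Y.$$
This is a projective manifold, fibred holomorphically over the flag manifold $Y$ with flag manifolds as fibres. The Leray spectral sequence gives $H^q(B,\OO)=0$ for all $q>0$.
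\end{proof}

If $m>n$ is even, then $\S^{2n}\times\SO(2m)$ has even dimension. It is complex by Lemma \ref{ce} and Proposition \ref{swap}, and so is its double covering $\S^{2n}\times\Spin(2m)$.

Now let $M$ be a weakly complex, simply connected inner symmetric space of compact type. By \cite{gms} and \cite{ms14}, $M=\S^{2n_1}\times\cdots\times\S^{2n_s}\times M_0$, where $M_0$ is Hermitian symmetric or a point. The product of $M$ with $\prod_i\SO(2n_i+2)$ is admissible. After multiplying by $\SU(2)$ if necessary, it is also even-dimensional, hence complex. Its universal covering is a complex manifold of the form $M\times G$, with $G$ compact and simply connected.

Conversely, if $M\times G$ is complex, the restriction of its tangent bundle to $M\times\{e\}$ is a complex bundle isomorphic to $\T M\oplus\RM^{\dim G}$. Thus $M$ is weakly complex, and Theorem \ref{t2} is proved.

\end{document}
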